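\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[small,compact]{titlesec}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\cL}{c_{\bar{\mathcal{L}}}}
\newcommand{\nr}[1]{\|#1\|_{L^2_\rho}}
\newcommand{\rate}{\frac{2\beta}{2\beta+1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the optimal minimax rate\\ of learning nonlocal interaction kernels}
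\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Seroussi and Lu proved that the radial interaction kernel of a finite particle system can be learned from $M$ samples at the classical minimax rate $M^{-\rate}$, where $\beta$ is the regularity of the kernel. We give a short, self-contained proof. For the upper rate, a leave-one-out identity reduces the risk of a ridge estimator to a fixed-design computation. No eigenvalue tail bound, fourth moment or Sobolev embedding is needed. For the lower rate, a two-point inequality on a cube treats Sobolev and H\"older classes together. The proof works for every $\beta>0$, whereas the original upper bound requires $\beta\ge 1/4$.
\end{abstract}

\tableofcontents

\section{Introduction}
We study the estimation of an \emph{interaction kernel} $\phi$ from $M$ independent samples $\{(X^m,Y^m)\}_{m=1}^M$ of the model
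\begin{equation}\label{eq:model}
Y=R_\phi[X]+\eta,\qquad
R_\phi[X]_i=\frac1{N-1}\sum_{j\ne i}\phi(|X_i-X_j|)\frac{X_i-X_j}{|X_i-X_j|},\quad 1\le i\le N.
\end{equation}
The vector $X=(X_1,\dots,X_N)\in\R^{Nd}$ lists the random positions of $N\ge3$ particles in $\R^d$, and $\eta\in\R^{Nd}$ is noise. Errors are measured in $L^2_\rho$, where $\rho$ is the law of a pairwise distance. The minimax risk over a class $\calH$ of kernels is
\[
\calR_M(\calH)=\inf_{\widehat\phi}\,\sup_{\phi_*\in\calH}\E_{\phi_*}\nr{\widehat\phi-\phi_*}^2,
\]
where $\widehat\phi$ ranges over the estimators based on the $M$ samples.

Model \eqref{eq:model} is a static version of the problem of learning interaction laws from trajectories \cite{LZTM19,LMT21,LMT22}. Wang, Seroussi and Lu \cite{WSL} showed that its minimax rate is $M^{-\rate}$, as in ordinary regression on an interval. The purpose of this paper is to prove their result by a much shorter argument.

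\subsection{Main results}
Let $H^\beta_\rho(L)$ be the Sobolev class built on an orthonormal basis $\{\psi_k\}$ of $L^2_\rho$. Let $\calC^\beta_0(L)$ and $\calC^\beta_b(L)$ be the H\"older classes with zero boundary conditions and with a uniform bound, respectively. Under the assumptions on $X$ and $\eta$ in Section~\ref{sec:assume}, we prove the following for every $\beta>0$ and all large $M$.
\begin{itemize}[leftmargin=5mm]
\item \emph{Upper rate} (Theorems \ref{thm:upper} and \ref{thm:holder}). We have $\calR_M(\calH)\le CM^{-\rate}$ for $\calH=H^\beta_\rho(L)$ whenever $\|\psi_k\|_\infty=O(k^\delta)$ with $0\le\delta\le\beta$. The same holds for $\calH=\calC^\beta_b(L)$.
\item \emph{Lower rate} (Theorem \ref{thm:lower}). We have $\calR_M(\calH)\ge c_0(NM)^{-\rate}$, with $c_0>0$, for each of the three classes.
\end{itemize}

These statements contain the three minimax theorems of \cite{WSL}. The upper bounds hold under weaker hypotheses and with different constants (see Remark~\ref{rmk:const}). The table gives the comparison.

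\begin{center}\small
\begin{tabular}{p{0.27\textwidth}p{0.37\textwidth}p{0.26\textwidth}}
\toprule
\textbf{Result} & \textbf{In \cite{WSL}} & \textbf{Here}\\
\midrule
Upper rate, bounded basis \cite[Theorem 3.5]{WSL} & $\beta>\frac12$, or $\beta\ge\frac14$ and a Sobolev embedding; fourth moment of the noise & $\beta>0$; second moment\\[2pt]
Upper rate, growing basis \cite[Theorem 3.13]{WSL} & $\beta>\delta+\frac12$; basis bounded in $L^4_\rho$; fourth moment of the noise & $\beta\ge\delta$; second moment\\[2pt]
Lower rate \cite[Theorem 4.1]{WSL} & H\"older class & H\"older and Sobolev classes\\
\bottomrule
\end{tabular}
\end{center}
In particular, the two bounds now hold on the same class for fractional $\beta$, a point left open in \cite[Remark 4.2]{WSL}.

\subsection{Main difficulties and simplifications}
The difficulty in the upper bound is that the normal matrix of least squares is random and can be singular. The tamed least squares estimator (tLSE) of \cite{WSL} returns zero when the smallest eigenvalue is too small. Its analysis therefore needs a matrix concentration inequality. It also bounds the fluctuations of the normal matrix and of the normal vector separately, in fourth moments. This calls for an $L^4_\rho$ bound on the kernel, hence for Sobolev embedding and $\beta\ge1/4$.

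We never compare the normal matrix with its expectation. We add a ridge penalty as large as the contribution of \emph{one} sample, so that no single sample can move the fit by much. The error at a new sample is then at most four times the error at the data points. At the data points, the fit is a contraction of rank at most the number of basis functions, and its error takes a few lines to bound.

\subsection{Summary of the method}
The proof rests on three inequalities, all proved below.
\begin{itemize}[leftmargin=5mm]
\item \emph{Coercivity} (Lemma \ref{lem:coercive}) makes the prediction error equivalent to the $L^2_\rho$ error.
\item \emph{An oracle inequality} (Lemma \ref{lem:oracle}) bounds the risk of the ridge estimator on $n$ functions. Every upper rate follows by inserting an approximation of $\phi_*$, which gives $n^{-2\beta}+n/M$.
\item \emph{A cube inequality} (Lemma \ref{lem:cube}) shows that $n$ orthonormal directions cost at least a multiple of $n/(NM)$. Every lower rate follows by fitting a cube into the class. This replaces Fano's lemma, the Varshamov--Gilbert bound and the inclusions between function spaces used in \cite{WSL}.
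\end{itemize}

\subsection{Related work}
\paragraph*{Inference for systems of interacting particles}
The coercivity condition, and rates with an extra logarithm, come from \cite{LZTM19,LMT21,LMT22}. The logarithm was removed for model \eqref{eq:model} in \cite{WSL}. Zhang, Wang and Lu \cite{ZWL} extended the tLSE to ill-posed problems, again through eigenvalue tail bounds. Zucker, Wang, Lu and Seroussi \cite{ZWLS} treated attention-style models with covering numbers and Fano's method. Our proof of Lemma~\ref{lem:coercive} is the short computation of \cite[Lemma 2.8]{WSL}, with the constant $1/(N-1)$ that also appears in \cite{ZWLS}.

\paragraph*{Leave-one-out analysis of ridge regression}
This technique is not new. Identity \eqref{eq:loo} is the block form of the classical cross-validation formula (see \cite{GHW}), and risk bounds by leave-one-out arguments appear in \cite{FW,Zhang,VZ}. The closest model for our argument is the note of Mourtada and Rosasco \cite{MR}, who avoid matrix concentration in this way for well-specified scalar regression. Doum\`eche \cite[Lemma C.1]{Dou} adapts their analysis to a misspecified target. Lemma~\ref{lem:oracle} is a vector-valued variant of these bounds. Those two proofs estimate signal and noise separately. Here the identity is averaged over the noise of the added sample, so the symmetry of the samples is used only once. The contribution of this paper is to show that this one estimate yields all the upper rates for \eqref{eq:model}.

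\paragraph*{Minimax lower bounds}
Lemma~\ref{lem:cube} is Assouad's method \cite{Assouad} with the usual Hellinger two-point bound, and the bump functions of Lemma~\ref{lem:fit} are standard; see \cite[Chapter 2]{Tsy}. Assouad's method is used for related models in \cite{ZWL}, and it is named as a possible route in \cite[Remark 4.2]{WSL}.

\section*{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\rm op}$ for the operator norm and $\preceq$ for the order on symmetric matrices. The subscript of $\E_{\phi_*}$ is dropped when the true kernel is clear.

Section~\ref{sec:setting} fixes the setting. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower rates. The Appendix contains complements that the proofs do not use.

\section{Settings and inverse problem in large sample limit}\label{sec:setting}

\subsection{Assumptions on distributions}\label{sec:assume}
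\begin{assumption}[Distribution of $X$]\label{as:X}\leavevmode
\begin{enumerate}[label={\rm(A\arabic*)},nosep]
\item The particles $X_1,\dots,X_N$ are exchangeable.
\item Given some $\sigma$-algebra $\calX$, the vectors $X_1-X_2$ and $X_1-X_3$ are independent and have the same law.
\item The pair $(X_1-X_2,X_1-X_3)$ has a continuous density.
\end{enumerate}
\end{assumption}
This is \cite[Assumption 2.1]{WSL} in the form in which it is used there. The equality of the conditional laws in (A2) is left implicit in that statement, but it is used in the proof of \cite[Lemma 2.8]{WSL}. It holds for conditionally i.i.d.\ particles, and the upper rate is false without it (Appendix~\ref{app:examples}).

\begin{assumption}[Distribution of noise]\label{as:noise}
The noise $\eta$ is independent of $X$. We use {\rm(B1)} for the upper rate and {\rm(B2)} for the lower rate.
\begin{enumerate}[label={\rm(B\arabic*)},nosep]
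\item $\E\eta=0$ and $\E[\eta\eta^\top]\preceq\sigma^2I$ for some $\sigma>0$.
\item $\eta$ has a density $p_\eta$, and for some $c_\eta>0$,
\[
\int p_\eta(u)\log\frac{p_\eta(u)}{p_\eta(u+v)}\,du\le c_\eta|v|^2\qquad\text{for all }v\in\R^{Nd}.
\]
\end{enumerate}
\end{assumption}

\subsection{Exploration measure}
By (A1), all distances $|X_i-X_j|$ with $i\ne j$ have the same law $\rho$, called the \emph{exploration measure}. As in \cite{WSL}, kernels belong to $L^2_\rho=L^2_\rho([0,1])$; in \eqref{eq:model} they are extended by zero. We assume $\rho([0,1])>0$ throughout, which is weaker than the convention of \cite{WSL} that $[0,1]$ lies in the support of $\rho$.

\begin{lemma}\label{lem:rho}
Under {\rm(A3)}, there are $a,b,\tau>0$ with $a+b<1$ such that $\rho(dr)\ge\tau\,dr$ on $[a,a+b]$.
\end{lemma}
\begin{proof}
The density in (A3) is positive at some $(u_0,v_0)$ with $0<|u_0|<1$, so it has a positive lower bound near that point. Integrating in the second variable, we see that the density of $X_1-X_2$ has a positive lower bound near $u_0$. In polar coordinates, this gives the claim on a small interval around $|u_0|$.
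\end{proof}

\subsection{Inverse problem in the large sample limit}
As $M\to\infty$, the excess least squares loss of $\phi$ tends to $\frac1N\E|R_{\phi-\phi_*}[X]|^2$. The next lemma says that minimizing it is a well-posed problem.

\begin{lemma}[Coercivity]\label{lem:coercive}
Under Assumption~\ref{as:X}, with $\cL=1/(N-1)$,
\begin{equation}\label{eq:coercive}
\cL\nr{\phi}^2\le\frac1N\E|R_\phi[X]|^2\le\nr{\phi}^2\qquad\text{for all }\phi\in L^2_\rho.
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi_j=\phi(|X_1-X_j|)\frac{X_1-X_j}{|X_1-X_j|}$, so that $\E|\xi_j|^2=\nr\phi^2$. By (A1),
\[
\frac1N\E|R_\phi[X]|^2=\E\Big|\frac1{N-1}\sum_{j=2}^N\xi_j\Big|^2=\frac1{N-1}\nr\phi^2+\frac{N-2}{N-1}\E\langle\xi_2,\xi_3\rangle.
\]
By (A2), $\E\langle\xi_2,\xi_3\rangle=\E\big|\E[\xi_2\mid\calX]\big|^2$, which lies between $0$ and $\nr\phi^2$.
\end{proof}
Condition (A2) is not used again, so $\cL$ may be replaced below by any positive constant for which \eqref{eq:coercive} holds.

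\subsection{Fractional Sobolev class and H\"older class}
Fix $\beta,L>0$, and put $Q=L/\pi^\beta$ and $l=\lfloor\beta\rfloor$. For integer $\beta$, the proofs also work with the convention $l=\beta-1$.

\begin{definition}[Fractional Sobolev class]
For an orthonormal basis $\{\psi_k\}_{k\ge1}$ of $L^2_\rho$, let
\[
H^\beta_\rho(L)=\Big\{\sum_{k\ge1}\alpha_k\psi_k:\ \sum_{k\ge1}k^{2\beta}\alpha_k^2\le Q^2\Big\}.
\]
\end{definition}

\begin{definition}[H\"older classes]
The class $\calC^\beta(L)$ consists of the $l$ times differentiable functions on $[0,1]$ with $|\phi^{(l)}(r)-\phi^{(l)}(s)|\le L|r-s|^{\beta-l}$ for all $r\neq s$. Let
\begin{align*}
\calC^\beta_0(L)&=\{\phi\in\calC^\beta(L):\ \phi^{(j)}(0)=\phi^{(j)}(1)=0\text{ for }0\le j<l\},\\
\calC^\beta_b(L)&=\{\phi\in\calC^\beta(L):\ \|\phi\|_\infty\le L\}.
\end{align*}
\end{definition}
If $l\ge1$, then $\calC^\beta_0(L)\subseteq\calC^\beta_b(L)$. Indeed, $\phi^{(l)}$ has a zero by Rolle's theorem, so $|\phi^{(l)}|\le L$, and we integrate $l$ times from $0$. The full class $\calC^\beta(L)$ contains all constants, and its minimax risk can be infinite (Appendix~\ref{app:examples}). For this reason the H\"older upper rate, which is discussed in \cite{WSL} but is not one of its theorems, is stated for $\calC_b^\beta(L)$.

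\section{Upper minimax rate}\label{sec:upper}

\subsection{A ridge estimator}
\begin{definition}[Ridge estimator]\label{def:ridge}
Let $g_1,\dots,g_n$ be measurable functions on $[0,1]$, and let $\lambda>0$ satisfy
\begin{equation}\label{eq:lambda}
\Big\|\sum_{k=1}^ng_k^2\Big\|_\infty\le\lambda.
\end{equation}
Write $\phi_\theta=\sum_{k=1}^n\theta_kg_k$ for $\theta\in\R^n$. The ridge estimator is $\widehat\phi=\phi_{\widehat\theta}$, where $\widehat\theta$ minimizes
\begin{equation}\label{eq:loss}
\frac1N\sum_{m=1}^M\big|Y^m-R_{\phi_\theta}[X^m]\big|^2+\lambda|\theta|^2.
\end{equation}
\end{definition}
The $g_k$ need not be orthogonal. Once they are chosen, computing $\widehat\phi$ requires no knowledge of $\cL$ or of the laws of $X$ and $\eta$.

\begin{lemma}[Oracle inequality]\label{lem:oracle}
Under Assumption~\ref{as:X} and {\rm(B1)}, for all $\phi_*\in L^2_\rho$ and $\theta\in\R^n$,
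\begin{equation}\label{eq:oracle}
\E\nr{\widehat\phi-\phi_*}^2\le\frac4{\cL}\Big(\nr{\phi_\theta-\phi_*}^2+\frac{\lambda|\theta|^2+\sigma^2n/N}{M+1}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $(X^0,Y^0)$ be one more independent sample, with noise $\eta^0$. For $0\le m\le M$, put
\[
y_m=\frac{Y^m}{\sqrt N},\qquad f_m=\frac{R_{\phi_*}[X^m]}{\sqrt N},\qquad A_m=\frac1{\sqrt N}\big(R_{g_1}[X^m],\dots,R_{g_n}[X^m]\big)\in\R^{Nd\times n}.
\]
Let $y$, $f$ and $A$ be obtained by stacking these $M+1$ blocks. Since $|R_\phi[X]_i|\le\|\phi\|_\infty$, condition \eqref{eq:lambda} gives $|A_mv|^2\le\|\phi_v\|_\infty^2\le\lambda|v|^2$ for all $v\in\R^n$. Thus $\|A_m\|_{\rm op}^2\le\lambda$.

\smallskip\noindent\textbf{Step 1: reduction to the error at the data points.}
Let $\widetilde\theta$ minimize \eqref{eq:loss} with the sample $m=0$ included, and let $S=\lambda I+\sum_{m=1}^MA_m^\top A_m$. The normal equations are
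\[
S\widehat\theta=\sum_{m=1}^MA_m^\top y_m,\qquad (S+A_0^\top A_0)\widetilde\theta=\sum_{m=0}^MA_m^\top y_m.
\]
Subtracting gives $\widetilde\theta-\widehat\theta=S^{-1}A_0^\top(y_0-A_0\widetilde\theta)$, and hence
\begin{equation}\label{eq:loo}
y_0-A_0\widehat\theta=B\,(y_0-A_0\widetilde\theta),\qquad B=I+A_0S^{-1}A_0^\top.
\end{equation}
Here $\|B\|_{\rm op}\le2$, because $S\succeq\lambda I$. Let $\E_0$ denote integration over $\eta^0$ alone. We have $\E_0y_0=f_0$, and $A_0$, $B$, $\widehat\theta$ do not depend on $\eta^0$. So \eqref{eq:loo} gives $f_0-A_0\widehat\theta=B\,\E_0[f_0-A_0\widetilde\theta]$. Therefore
\begin{equation}\label{eq:step1}
\cL\,\E\nr{\widehat\phi-\phi_*}^2\le\E|f_0-A_0\widehat\theta|^2\le4\,\E|f_0-A_0\widetilde\theta|^2=\frac4{M+1}\E|f-A\widetilde\theta|^2.
\end{equation}
The first inequality is \eqref{eq:coercive}, since $X^0$ is independent of $\widehat\phi$. The second is Jensen's inequality. The equality holds because $\widetilde\theta$ is a symmetric function of the $M+1$ i.i.d.\ samples.

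\smallskip\noindent\textbf{Step 2: the error at the data points.}
We have $A\widetilde\theta=Hy$, where $H=A(A^\top A+\lambda I)^{-1}A^\top$ is symmetric, has rank at most $n$, and has its eigenvalues in $[0,1]$. Given $X^0,\dots,X^M$, the vector $y-f$ is centered with covariance at most $(\sigma^2/N)I$. Since $\operatorname{tr}H^2\le n$,
\[
\E|f-A\widetilde\theta|^2=\E|f-Hf|^2+\E|H(y-f)|^2\le\E|f-Hf|^2+\sigma^2n/N.
\]
Finally, $Hf=Av$ for the $v$ that minimizes $|f-Av|^2+\lambda|v|^2$. Comparing $v$ with $\theta$ and using \eqref{eq:coercive},
\[
\E|f-Hf|^2\le\E|f-A\theta|^2+\lambda|\theta|^2\le(M+1)\nr{\phi_\theta-\phi_*}^2+\lambda|\theta|^2.
\]
Inserting the last two displays into \eqref{eq:step1} proves \eqref{eq:oracle}.
\end{proof}

\subsection{Upper minimax rate: Sobolev classes}
The next theorem covers uniformly bounded bases, for which $\delta=0$, and growing bases at once.

\begin{theorem}[Upper minimax rate]\label{thm:upper}
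Let Assumption~\ref{as:X} and {\rm(B1)} hold, and let $\beta>0$. Suppose that $\|\psi_k\|_\infty\le C_\delta k^\delta$ for all $k$, where $0\le\delta\le\beta$. Then, for every $M\ge1$,
\[
\calR_M\big(H^\beta_\rho(L)\big)\le\frac4{\cL}\Big(Q^2+2C_\delta^2Q^2+\frac{2\sigma^2}N\Big)M^{-\rate}.
\]
\end{theorem}
\begin{proof}
Use the ridge estimator with
\[
g_k=k^{-\beta}\psi_k\quad(1\le k\le n),\qquad \lambda=C_\delta^2\sum_{k=1}^nk^{2\delta-2\beta}\le C_\delta^2n,
\]
so that \eqref{eq:lambda} holds. For $\phi_*=\sum_k\alpha_k\psi_k\in H^\beta_\rho(L)$, take $\theta_k=k^\beta\alpha_k$. Then $|\theta|^2\le Q^2$ and $\nr{\phi_\theta-\phi_*}^2=\sum_{k>n}\alpha_k^2\le Q^2n^{-2\beta}$. Lemma~\ref{lem:oracle} gives
\begin{equation}\label{eq:tradeoff}
\E\nr{\widehat\phi-\phi_*}^2\le\frac4{\cL}\Big(Q^2n^{-2\beta}+\frac{\lambda Q^2}M+\frac{\sigma^2n}{NM}\Big).
\end{equation}
Now choose $n=\lceil M^{\frac1{2\beta+1}}\rceil\le2M^{\frac1{2\beta+1}}$.
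\end{proof}

\subsection{Upper minimax rate: H\"older classes}
The same lemma applies directly to H\"older classes, with no lower bound on the density of $\rho$.

\begin{theorem}\label{thm:holder}
Let Assumption~\ref{as:X} and {\rm(B1)} hold, and let $\beta>0$. There is $C_\beta$, depending only on $\beta$, such that for every $M\ge1$,
\[
\calR_M\big(\calC^\beta_b(L)\big)\le\frac{C_\beta}{\cL}\Big(L^2+\frac{\sigma^2}N\Big)M^{-\rate}.
\]
\end{theorem}
\begin{proof}
Partition $[0,1]$ into $K=\lceil M^{\frac1{2\beta+1}}\rceil$ intervals $I_i$ of length $1/K$, with left endpoints $r_i$. Use the $n=(l+1)K$ functions $(K(r-r_i))^j\mathbf 1_{I_i}(r)$, $0\le j\le l$. They satisfy \eqref{eq:lambda} with $\lambda=l+1$.

On each $I_i$, let $\phi_\theta$ be the Taylor polynomial of $\phi_*$ of degree $l$ at $r_i$. Then $\|\phi_\theta-\phi_*\|_\infty\le LK^{-\beta}$, and so $\|\phi_\theta\|_\infty\le2L$. All norms on the polynomials of degree at most $l$ on $[0,1]$ are equivalent. Applying this on each rescaled interval gives $|\theta|^2\le C_lL^2K$, where $C_l$ depends only on $l$. The bracket in \eqref{eq:oracle} is thus at most $L^2K^{-2\beta}+(l+1)(C_lL^2+\sigma^2/N)K/M$, which proves the claim.
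\end{proof}

\section{Lower minimax rate}\label{sec:lower}

\begin{theorem}[Lower minimax rate]\label{thm:lower}
Let Assumption~\ref{as:X} and {\rm(B2)} hold, and let $\beta>0$. Let $\calH$ be either $\calC^\beta_0(L)\cap\calC^\beta_b(L)$, or $H^\beta_\rho(L)$ with any orthonormal basis. There is $\kappa>0$, depending only on $\beta$, $L$ and $\rho$, such that
\[
\calR_M(\calH)\ge\frac{\kappa^{\frac1{2\beta+1}}}{8e}\,(c_\eta NM)^{-\rate}\qquad\text{whenever }\ \kappa c_\eta NM\ge1.
\]
\end{theorem}

By an \emph{$n$-cube of side $\eps$} we mean a family
\[
\phi_\omega=\eps\sum_{k=1}^n\omega_k\chi_k,\qquad\omega\in\{0,1\}^n,
\]
where $\chi_1,\dots,\chi_n$ are orthonormal in $L^2_\rho$. We first bound the risk on a cube, and then place a cube in $\calH$.

\begin{lemma}[Risk on a cube]\label{lem:cube}
Let Assumption~\ref{as:X} and {\rm(B2)} hold. On an $n$-cube of side $\eps=(c_\eta NM)^{-1/2}$, every estimator satisfies $\max_\omega\E_{\phi_\omega}\nr{\widehat\phi-\phi_\omega}^2\ge n\eps^2/(4e)$.
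\end{lemma}
\begin{proof}
Put $T_k=\langle\widehat\phi,\chi_k\rangle_{L^2_\rho}$ and $D_k(\omega)=\E_{\phi_\omega}(T_k-\eps\omega_k)^2$. By Bessel's inequality, the risk at $\phi_\omega$ is at least $\sum_kD_k(\omega)$. So it suffices to show that each $D_k$ has average at least $\eps^2/(4e)$ over $\{0,1\}^n$.

Under $\phi_\omega$, the data have density $p_\omega=\prod_mp_\eta(Y^m-R_{\phi_\omega}[X^m])$ with respect to $(\mathrm{Law}(X)\otimes\mathrm{Leb})^{\otimes M}$. Let $\omega$ and $\omega'$ differ exactly in coordinate $k$. By (B2) and the upper bound in \eqref{eq:coercive},
\[
\int p_\omega\log\frac{p_\omega}{p_{\omega'}}\le c_\eta M\,\E|R_{\eps\chi_k}[X]|^2\le c_\eta NM\eps^2=1.
\]
Jensen's inequality then gives $\int\sqrt{p_\omega p_{\omega'}}=\int p_\omega\exp\big(-\frac12\log\frac{p_\omega}{p_{\omega'}}\big)\ge e^{-1/2}$. By the triangle and Cauchy--Schwarz inequalities,
\[
\eps e^{-1/2}\le\int\big(|T_k-\eps\omega_k|+|T_k-\eps\omega'_k|\big)\sqrt{p_\omega p_{\omega'}}\le\sqrt{D_k(\omega)}+\sqrt{D_k(\omega')}.
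\]
Hence $D_k(\omega)+D_k(\omega')\ge\eps^2/(2e)$. These pairs $\{\omega,\omega'\}$ partition $\{0,1\}^n$, and the claim follows.
\end{proof}

\begin{lemma}[Construction of the cube]\label{lem:fit}
In the setting of Theorem~\ref{thm:lower}, there is $\kappa>0$, depending only on $\beta$, $L$ and $\rho$, such that $\calH$ contains an $n$-cube of side $\eps$ whenever $\eps^2n^{2\beta+1}\le\kappa$.
\end{lemma}
\begin{proof}
For the Sobolev class, take $\chi_k=\psi_k$ and $\kappa=Q^2$.

For the H\"older class, fix a smooth function $w$ with compact support in $(0,1)$ and $\int w^2=1$, and let $W=\max_{0\le j\le l+1}\|w^{(j)}\|_\infty$. With $a,b,\tau$ from Lemma~\ref{lem:rho} and $h=b/n$, put
\[
w_k(r)=w\Big(\frac{r-a}h-k+1\Big),\qquad\chi_k=w_k/\nr{w_k},\qquad1\le k\le n.
\]
The $w_k$ have disjoint supports in $[a,a+b]$, and $\nr{w_k}^2\ge\tau h$. So the $\chi_k$ are orthonormal, and each $\phi_\omega$ vanishes near $0$ and $1$. Take $\kappa=\tau b^{2\beta+1}L^2/(4W^2)$. If $\eps^2n^{2\beta+1}\le\kappa$, then
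\[
\|\phi_\omega^{(j)}\|_\infty\le\eps W(\tau h)^{-1/2}h^{-j}\le\tfrac12Lh^{\beta-j},\qquad0\le j\le l+1.
\]
The case $j=0$ gives $\|\phi_\omega\|_\infty\le L$. Since $0\le\beta-l\le1$, the cases $j=l$ and $j=l+1$ give
\[
|\phi_\omega^{(l)}(r)-\phi_\omega^{(l)}(s)|\le Lh^{\beta-l}\min\{1,|r-s|/h\}\le L|r-s|^{\beta-l}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply the two lemmas with $\eps=(c_\eta NM)^{-1/2}$ and $n=\lfloor(\kappa/\eps^2)^{\frac1{2\beta+1}}\rfloor$. Since $\kappa/\eps^2\ge1$, we have $n\ge\frac12(\kappa/\eps^2)^{\frac1{2\beta+1}}$, so $n\eps^2/(4e)$ is at least the stated bound.
\end{proof}

\begin{remark}[Constants]\label{rmk:const}
If $\beta>\delta$, then $\lambda=o(n)$ in \eqref{eq:tradeoff}. Choosing $n=\lceil(Q^2NM/\sigma^2)^{\frac1{2\beta+1}}\rceil$ there gives
\[
\limsup_{M\to\infty}M^{\rate}\,\calR_M\big(H^\beta_\rho(L)\big)\le\frac8{\cL}\,Q^{\frac2{2\beta+1}}\Big(\frac{\sigma^2}N\Big)^{\rate}.
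\]
For $\eta\sim\mathcal N(0,\sigma^2I)$ we have $c_\eta=1/(2\sigma^2)$. Theorem~\ref{thm:lower} with $\kappa=Q^2$ then shows that this constant is optimal up to the factor $64e/\cL$. In particular, its dependence on $L$ and $\sigma$ is sharp.
\end{remark}

\appendix
\section{Complements}

\subsection{Two examples on the hypotheses}\label{app:examples}
\paragraph*{Equal conditional laws are needed in (A2).}
Conditional independence alone always holds, with $\calX=\sigma(X)$. So it suffices to show that (A1) and (A3) do not make the kernel identifiable. Take $N=3$, $d=1$ and $J_k=(2^{-k},2^{1-k})$. Let $(U,V)$ have a continuous density that is positive exactly on $\bigcup_{k\ge2}J_k\times J_k$. Let $X$ be a uniformly random permutation of $(0,U,U+V)$. Then (A1) and (A3) hold, and $\rho$ has support $[0,1]$.

Put $\phi_0=(-1)^k$ on $J_k$. Since $\phi_0(U)=\phi_0(V)=-\phi_0(U+V)$, we have $R_{\phi_0}[X]=0$ almost surely. Let $F$ be the distribution function of $\rho$. The functions $\psi_1=\phi_0$ and $\psi_{k+1}=\sqrt2\,\phi_0\cos(k\pi F)$, $k\ge1$, form a uniformly bounded orthonormal basis. Its Sobolev class contains $0$ and $Q\phi_0$, which produce the same data. So the minimax risk does not tend to zero.

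\paragraph*{A bound is needed on the H\"older class.}
Let the particles be i.i.d.\ standard Gaussian. With positive probability, all observed distances exceed $1$, and on this event the data do not depend on $\phi_*$. Letting $\phi_*$ run through the constants on $[0,1]$ shows that $\calR_M(\calC^\beta(L))=\infty$.

\subsection{The rate of the tamed least squares estimator}
The rate of the tLSE itself \cite[Proposition 3.6]{WSL} also follows from Lemma~\ref{lem:oracle}, for every $\beta>0$ and under Assumption~\ref{as:X} and (B1). Let $\sup_k\|\psi_k\|_\infty\le C_{\max}$. Take $n\asymp M^{\frac1{2\beta+1}}$, $g_k=\psi_k$ and $\lambda=C_{\max}^2n$. Lemma~\ref{lem:oracle}, with $\theta$ the first $n$ coefficients of $\phi_*$, shows that the ridge estimator $\widehat\phi$ has risk $O(n/M)$ uniformly on $H^\beta_\rho(L)$.

Let $G=\sum_{m=1}^MA_m^\top A_m$ and $\Omega=\{\lambda_{\min}(G)>\cL M/4\}$. The tLSE is zero outside $\Omega$. On $\Omega$, its coefficient vector is $G^{-1}\sum_{m=1}^MA_m^\top y_m=\widehat\theta+\lambda G^{-1}\widehat\theta$. Hence
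\[
\E\nr{\widehat\phi^{\,\rm tlse}-\phi_*}^2\le2\,\E\nr{\widehat\phi-\phi_*}^2+2\Big(\frac{4\lambda}{\cL M}\Big)^2\E\nr{\widehat\phi}^2+Q^2\,\mathbb P(\Omega^c).
\]
The middle term is $O(n^2/M^2)$. The last term comes from the cutoff, and we bound it as in \cite{WSL} by the matrix Chernoff inequality \cite[Theorem 5.1.1]{Tropp}. It states that if $G$ is a sum of independent positive semidefinite $n\times n$ matrices of norm at most $\lambda$, and $\mu=\lambda_{\min}(\E G)$, then $\mathbb P\{\lambda_{\min}(G)\le\mu/2\}\le n(2/e)^{\mu/(2\lambda)}$. Here $\mu\ge\cL M$ by \eqref{eq:coercive}, so $\mathbb P(\Omega^c)$ decays faster than any power of $M$. The tLSE therefore has risk $O(M^{-\rate})$.

\begin{thebibliography}{99}\small
\bibitem{Assouad} P.~Assouad. Deux remarques sur l'estimation. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 296:1021--1024, 1983.

\bibitem{Dou} N.~Doum\`eche. Minimax rates for imperfect physics-informed regression. arXiv:2610.29532, 2026.

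\bibitem{FW} J.~Forster and M.~K. Warmuth. Relative expected instantaneous loss bounds. \emph{J. Comput. System Sci.}, 64:76--102, 2002.

\bibitem{GHW} G.~H. Golub, M.~Heath, and G.~Wahba. Generalized cross-validation as a method for choosing a good ridge parameter. \emph{Technometrics}, 21:215--223, 1979.

\bibitem{LMT21} F.~Lu, M.~Maggioni, and S.~Tang. Learning interaction kernels in heterogeneous systems of agents from multiple trajectories. \emph{J. Mach. Learn. Res.}, 22(32):1--67, 2021.

\bibitem{LMT22} F.~Lu, M.~Maggioni, and S.~Tang. Learning interaction kernels in stochastic systems of interacting particles from multiple trajectories. \emph{Found. Comput. Math.}, 22:1013--1067, 2022.

\bibitem{LZTM19} F.~Lu, M.~Zhong, S.~Tang, and M.~Maggioni. Nonparametric inference of interaction laws in systems of agents from trajectory data. \emph{Proc. Natl. Acad. Sci. USA}, 116:14424--14433, 2019.

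\bibitem{MR} J.~Mourtada and L.~Rosasco. An elementary analysis of ridge regression with random design. \emph{C. R. Math.}, 360:1055--1063, 2022. arXiv:2203.08564.

\bibitem{Tropp} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 8:1--230, 2015.

\bibitem{Tsy} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{VZ} T.~Va\v{s}kevi\v{c}ius and N.~Zhivotovskiy. Suboptimality of constrained least squares and improvements via non-linear predictors. arXiv:2009.09304, 2020.

\bibitem{WSL} X.~Wang, I.~Seroussi, and F.~Lu. Optimal minimax rate of learning nonlocal interaction kernels. arXiv:2311.16852, 2023. Numbering refers to the revised version with this title.

\bibitem{ZWL} S.~Zhang, X.~Wang, and F.~Lu. Minimax rates for learning kernels in operators. arXiv:2502.20368, 2025.

\bibitem{Zhang} T.~Zhang. Leave-one-out bounds for kernel methods. \emph{Neural Comput.}, 15:1397--1437, 2003.

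\bibitem{ZWLS} S.~Zucker, X.~Wang, F.~Lu, and I.~Seroussi. Minimax rates for learning pairwise interactions in attention-style models. arXiv:2510.11789, 2025.
\end{thebibliography}
\end{document}
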